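\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbbm{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Non-gaussian Dvoretzky-Milman embeddings via quantile coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartl and Mendelson that a product of two non-gaussian random matrices produces almost Euclidean sections of the critical dimension in any normed space. The proof couples the image of each vector with a gaussian vector, one coordinate at a time. It needs no rotation invariance, and shows that the normalizing constant is the gaussian one.
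\end{abstract}

\section{Introduction} \label{sec:intro}

The Dvoretzky-Milman Theorem says that every high-dimensional normed space contains large almost Euclidean subspaces, and that these can be found by a random choice. Their existence was proved by Dvoretzky \cite{Dvo}. The right dimension, and the concentration argument that leads to it, are due to Milman \cite{Mil}.

To state the result, fix a norm $\|\cdot\|$ on $\R^n$ with unit ball $K$, let $G=(g_j)_{j=1}^n$ be a standard gaussian vector, and put
\[
\mathcal{R}=\sup_{y\in S^{n-1}}\|y\|=\sup_{t\in K^\circ}\|t\|_2,
\qquad
d^\ast=d^\ast(K)=\left(\frac{\E\|G\|}{\mathcal{R}}\right)^2 .
\]
The number $d^\ast$ is the \emph{critical dimension}. After a linear change of variables it is at least $C_0\log n$, where $C_0>0$ is an absolute constant. If $A$ is an $n\times d$ standard gaussian matrix and $d\leq c\eps^2d^\ast/\log(1/\eps)$, then with probability at least $1-2\exp(-c'\eps^2d^\ast)$ the ratio $\|Au\|/\E\|G\|$ lies in $[1-\eps,1+\eps]$ for every $u\in S^{d-1}$ (see \cite{AGM,Pis}). Gordon \cite{Gor} showed that the logarithm can be removed.

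Nothing of the kind is true for a matrix $A$ of random signs: $\|Ae_1\|_\infty=1$, whereas $\|Au\|_\infty=\sqrt d$ when the unit vector $u$ is parallel to a row of $A$. Mendelson \cite{Men} discovered that this obstacle can be avoided by passing through an intermediate space $\R^m$. Given independent copies $X_1,\dots,X_m$ of a random vector $X$ in $\R^d$ and, independently of them, independent copies $Z_1,\dots,Z_m$ of a random vector $Z$ in $\R^n$, let
\[
\Gamma u=\frac{1}{\sqrt m}\left(\inr{X_i,u}\right)_{i=1}^m
\qquad\text{and}\qquad
Dx=\sum_{i=1}^m x_iZ_i .
\]
In \cite{Men} the product $D\Gamma$ is shown to be an \emph{isomorphic} embedding when $d\sim d^\ast$ and $m\sim n$. Bartl and Mendelson \cite{BM} then obtained \emph{almost isometric} embeddings, with $m$ polynomial in $d^\ast$. Our aim is to give a simple proof of their theorem.

\vspace{0.5em}
Write $\rho_{d,m}=\sup_{u\in S^{d-1}}\left|\|\Gamma u\|_2^2-1\right|$.

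\begin{tcolorbox}
We work under two assumptions, in which $L,B\geq1$ and $\alpha\geq4$.
\begin{enumerate}
\item[(A1)] For every $u\in S^{d-1}$, $\E\inr{X,u}^2=1$ and $\E\inr{X,u}^4\leq L^4$. In addition, $\PP\left(\rho_{d,m}\leq B(d/m)^{2/\alpha}\right)\geq1-\eta$.
\item[(A2)] The coordinates of $Z$ are independent copies of a symmetric random variable $\xi$ with $\E\xi^2=1$ and $\|\xi\|_{L_p}\leq L\sqrt p$ for all $p\geq2$.
\end{enumerate}
\end{tcolorbox}

Both follow from the assumptions of \cite{BM}, where $X$ is also required to be rotation invariant. For $\kappa\geq1$, let $\Omega_\kappa$ be the event on which
\begin{equation} \label{eq:event}
\rho_{d,m}\leq B\left(\frac dm\right)^{2/\alpha}
\qquad\text{and}\qquad
\max_{1\leq i\leq m}\frac{\|X_i\|_2}{\sqrt m}\leq\kappa\left(\frac dm\right)^{1/\alpha}\log\left(\frac md\right).
\end{equation}

\begin{tcolorbox}
\begin{Theorem} \label{thm:main}
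There are constants $c_1\leq\frac13$ and $c_2$ that depend only on $L$, and a constant $n_0=n_0(B,\alpha,\kappa,C_0)$, for which the following is true. Assume (A1) and (A2). Let $n\geq n_0$, $d^\ast\geq C_0\log n$, $m\geq(d^\ast)^\alpha$,
\begin{equation} \label{eq:dim}
0<\eps\leq c_1
\qquad\text{and}\qquad
1\leq d\leq\frac{\eps^2}{8\log(1/\eps)}\,d^\ast .
\end{equation}
Then for every $(X_i)_{i=1}^m\in\Omega_\kappa$, with $\PP_Z$-probability at least $1-2\exp(-\eps^2d^\ast/8)$,
\begin{equation} \label{eq:goal}
\sup_{u\in S^{d-1}}\left|\frac{\|D\Gamma u\|}{\E\|G\|}-1\right|\leq c_2\eps .
\end{equation}
Moreover, $\PP(\Omega_\kappa)\geq1-\eta-e^{-d}$ whenever $\kappa^2\geq B+4L^2$.
\end{Theorem}
\end{tcolorbox}

\begin{Remark} \label{rem:compare}
Theorem \ref{thm:main} contains the main result of \cite{BM} (Theorem 1.5 there). That result takes $m$ proportional to $(d^\ast)^\alpha$, and gives \eqref{eq:goal} with some $\Lambda$ equivalent to $\E\|G\|$ in the denominator, for realizations in an event $\Omega(\mathbb X)$. Among the inequalities that \emph{define} $\Omega(\mathbb X)$ are the first one in \eqref{eq:event} and, for every $s$ and a constant $c=c(L,B,\alpha)$,
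\[
\sup_{u\in S^{d-1}}\max_{|I|\leq s}\left(\frac1m\sum_{i\in I}\inr{X_i,u}^2\right)^{1/2}
\leq c\left(\left(\frac sm\right)^{1/4}+\left(\frac dm\right)^{1/\alpha}\log\left(\frac md\right)\right).
\]
For $s=1$ the left-hand side is $\max_i\|X_i\|_2/\sqrt m$. Since $m^{-1/4}\leq(d/m)^{1/\alpha}$ and $\log(m/d)\geq1$ in our range, $\Omega(\mathbb X)\subset\Omega_\kappa$ for every $\kappa\geq2c$. The bound $1-\eta-e^{-d}$ is the one given in \cite{BM} for $\PP(\Omega(\mathbb X))$.
\end{Remark}

The randomness of $\Gamma$ serves only to make it almost isometric and to make its rows short. Theorem \ref{thm:main} will be deduced from the following statement about a fixed matrix.

\begin{Theorem} \label{thm:fixed}
There are constants $c_1\leq\frac13$ and $c_2$ that depend only on $L$ for which the following is true. Assume (A2) and \eqref{eq:dim}, and let $\Gamma$ be any $m\times d$ matrix, with rows $\gamma_1,\dots,\gamma_m$, such that
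\begin{equation} \label{eq:flat}
\sup_{u\in S^{d-1}}\left|\|\Gamma u\|_2^2-1\right|\leq\eps
\qquad\text{and}\qquad
\max_{1\leq i\leq m}\|\gamma_i\|_2^2\leq\frac{\eps}{d^\ast+\log n}.
\end{equation}
Then \eqref{eq:goal} holds with probability at least $1-2\exp(-\eps^2d^\ast/8)$.
\end{Theorem}

\begin{Example}
Let $m$ be the smallest power of $2$ that exceeds $d(d^\ast+\log n)/\eps$, and let $\sqrt m\,\Gamma$ consist of $d$ columns of a Hadamard matrix of order $m$. Then $\Gamma$ is an isometry and $\|\gamma_i\|_2^2=d/m$, so \eqref{eq:flat} holds. Thus, when $d^\ast\geq C_0\log n$, an intermediate dimension of order $(d^\ast)^2$ is enough, and $D$ may be a matrix of random signs.
\end{Example}

The proof in \cite{BM} establishes three separate facts about $\|D\Gamma u\|$. First, its mean hardly depends on $u$; this comes from rotation invariance and the Wasserstein estimates of \cite{BMW}. Second, it concentrates around its mean; this uses a three-term decomposition, the majorizing measure theorem and Talagrand's inequality for empirical processes. Third, its mean is at least a constant multiple of $\E\|G\|$; this uses Montgomery-Smith's bound for Bernoulli sums. We use none of these tools, and replace the three facts by a single one.

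\begin{tcolorbox}
If a unit vector $x$ has small coordinates, then $Dx$ can be coupled with $G$ so that $\|Dx-G\|$ is, with very high probability, a small fraction of $\E\|G\|$.
\end{tcolorbox}

The reason is that the coordinates of $Dx$ are independent and nearly gaussian. Matching quantiles makes the error in the $j$-th coordinate a small fraction of $1+|g_j|$. These errors are independent and symmetric, so the contraction principle transfers the coordinatewise bound to an arbitrary norm. After that, Milman's argument applies as it stands.

The one-dimensional ingredients are classical, and we prove them in the form we need. Lemma \ref{lem:tail} is a version of Cram\'er's moderate deviation theorem, obtained by his method \cite{Cra} (see also \cite[Chapter VIII]{Pet}). Lemma \ref{lem:quantile} is a quantile inequality of the type introduced by Koml\'os, Major and Tusn\'ady \cite{KMT}; see \cite{MZ} for a survey and \cite{CP} for the binomial case. The closest precursor of our use of contraction is \cite[Section 5]{BM}, where it compares the means of the two norms up to a constant factor. Here it is applied to the \emph{difference} of the two vectors, and this is what makes the comparison almost isometric. As in \cite{BM}, we do not remove the factor $\log(1/\eps)$.

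\section{Preliminaries and a reduction step}

Constants denoted by $c,C,C_1,\dots$ are positive and depend at most on $L$; they may differ from one statement to another. The symbol $O(y)$ stands for a quantity whose absolute value is at most $Cy$. Throughout, $g$ is a standard gaussian random variable and $T(s)=\PP(g>s)$.

\subsection{Preliminaries}

For $s\geq0$ we have the elementary estimates
\begin{equation} \label{eq:mills}
2T(s)\leq e^{-s^2/2}
\qquad\text{and}\qquad
\frac{c}{1+s}\leq e^{s^2/2}\,T(s)\leq\frac{C}{1+s}.
\end{equation}
Apart from these, we rely on three textbook results.

\vspace{0.5em}
\noindent\underline{Gaussian concentration} (see \cite{AGM}). For every $\eps>0$,
\begin{equation} \label{eq:gauss}
\PP\left(\big|\|G\|-\E\|G\|\big|>\eps\E\|G\|\right)\leq2\exp(-\eps^2d^\ast/2).
\end{equation}
Integrating the tail gives $(\E\|G\|^p)^{1/p}\leq(1+C\sqrt{p/d^\ast})\,\E\|G\|$ for $p\geq1$.

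\vspace{0.5em}
\noindent\underline{The contraction principle} (see \cite[Theorem 4.4]{LT}). If $\zeta_1,\dots,\zeta_n$ are independent symmetric signs, $|b_j|\leq b_j'$ are real numbers and $p\geq1$, then
\[
\E\left\|(\zeta_jb_j)_{j=1}^n\right\|^p\leq\E\left\|(\zeta_jb_j')_{j=1}^n\right\|^p .
\]

\noindent\underline{The Berry-Esseen inequality} (see \cite[Chapter V]{Pet}). If $U_1,\dots,U_m$ are independent and $U=\sum_iU_i$ has variance $\sigma^2>0$, then for every interval $I\subset\R$,
\[
\left|\PP(U-\E U\in I)-\PP(\sigma g\in I)\right|\leq C\sigma^{-3}\sum_{i=1}^m\E|U_i|^3 .
\]

\subsection{A reduction step}

Theorem \ref{thm:fixed} reduces to the following fact about a single vector, which is proved in Section \ref{sec:coupling}.

\begin{Theorem} \label{thm:coupling}
There are constants $c$ and $C$ with the following property. Assume (A2) and $d^\ast\geq1$. Let $x\in S^{m-1}$ and suppose that
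\[
\delta=\|x\|_\infty+(d^\ast+\log n)\|x\|_\infty^2\leq c .
\]
Then there is a random vector $Y$, which is a function of $G$ and has the same distribution as $Dx$, such that
\begin{equation} \label{eq:coupling}
\PP\left(\|Y-G\|>C\delta\,\E\|G\|\right)\leq2\exp(-d^\ast).
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By \eqref{eq:dim}, $\eps^2d^\ast\geq8\log3$. Fix $w\in S^{d-1}$ and set $x=\Gamma w/\|\Gamma w\|_2$. By \eqref{eq:flat},
\[
\|x\|_\infty^2\leq\frac{2\eps}{d^\ast+\log n}\leq\eps^2,
\]
and therefore $\delta\leq3\eps$. If $c_1$ is small enough, Theorem \ref{thm:coupling} applies. Combining \eqref{eq:coupling} with \eqref{eq:gauss} and with $|\|\Gamma w\|_2-1|\leq\eps$, we find that with probability at least $1-4\exp(-\eps^2d^\ast/2)$,
\begin{equation} \label{eq:point}
\left|\frac{\|D\Gamma w\|}{\E\|G\|}-1\right|\leq C_1\eps .
\end{equation}

Let $W\subset S^{d-1}$ be an $\eps$-net with $|W|\leq(3/\eps)^d\leq\eps^{-2d}\leq\exp(\eps^2d^\ast/4)$. The probability that \eqref{eq:point} fails for some $w\in W$ is at most
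\[
4\exp(-\eps^2d^\ast/4)\leq2\exp(-\eps^2d^\ast/8).
\]
Suppose that it holds on all of $W$, and let $N=\sup_{u\in S^{d-1}}\|D\Gamma u\|/\E\|G\|$. Approximating $u\in S^{d-1}$ by a point of $W$ gives
\[
\left|\frac{\|D\Gamma u\|}{\E\|G\|}-1\right|\leq C_1\eps+N\eps .
\]
In particular $N\leq1+C_1+N/3$. Hence $N\leq\frac32(1+C_1)$, and \eqref{eq:goal} follows.
\end{proof}

\section{Coupling with a gaussian vector---proof of \eqref{eq:coupling}} \label{sec:coupling}

Fix $x\in S^{m-1}$ and put $a=\|x\|_\infty$. The coordinates of $Dx$ are independent copies of the symmetric random variable
\[
S=\sum_{i=1}^mx_i\xi_i,
\]
where $\xi_1,\dots,\xi_m$ are independent copies of $\xi$. We first compare $S$ with $g$.

\subsection{One-dimensional estimates}

For $t\geq0$ we have $\PP(S>t)\leq1/2$, so there is a unique $\theta(t)\in[0,\infty]$ for which
\[
\PP(S>t)=T(\theta(t)).
\]

\begin{Lemma} \label{lem:tail}
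There are constants $c$ and $C$ such that if $t\geq0$ and $a(1+t)\leq c$, then
\[
|\theta(t)-t|\leq C(a+a^2t^3).
\]
\end{Lemma}

\begin{proof}
We tilt the distribution of $S$ so that its mean becomes $t$, and apply the Berry-Esseen inequality to the tilted sum.

\vspace{0.5em}
\noindent\underline{\bf Step 1:} \emph{Choosing the tilt.}
Let $\psi(y)=\log\E e^{y\xi}$. By (A2), $\E e^{2|\xi|}=O(1)$, and by Jensen's inequality $\E e^{y\xi}\geq1$. Hence $\psi^{(4)}=O(1)$ on $[-1,1]$. As $\psi$ is even and $\psi''(0)=1$, it follows that $\psi''(y)=1+O(y^2)$ on that interval. Set
\[
\Psi(h)=\log\E e^{hS}=\sum_{i=1}^m\psi(hx_i).
\]
Using $\sum_ix_i^4\leq a^2$ and then integrating twice, we have for $0\leq h\leq1/a$,
\[
\Psi''(h)=1+O(a^2h^2),\qquad\Psi'(h)=h+O(a^2h^3),\qquad\Psi(h)=\frac{h^2}{2}+O(a^2h^4).
\]
If $c$ is small then $\frac12\leq\Psi''\leq2$ on $[0,2t]$, so there is $h\in[t/2,2t]$ with $\Psi'(h)=t$. Fix this $h$, and put $\sigma=\sqrt{\Psi''(h)}$ and $s=h\sigma$. Then $t/3\leq s\leq3t$, and the three expansions give $h=t+O(a^2t^3)$,
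\begin{equation} \label{eq:tilt}
s=t+O(a^2t^3)
\qquad\text{and}\qquad
\Psi(h)-ht+\frac{s^2}{2}=O(a^2t^4).
\end{equation}

\noindent\underline{\bf Step 2:} \emph{Normal approximation after the tilt.}
Let $d\QQ=e^{hS-\Psi(h)}d\PP$. Under $\QQ$ the $\xi_i$ are still independent, and $S$ has mean $t$ and variance $\sigma^2\geq1/2$. Since $|hx_i|\leq1$,
\[
\sum_{i=1}^m\E_\QQ|x_i\xi_i|^3\leq\E\left(|\xi|^3e^{|\xi|}\right)\sum_{i=1}^m|x_i|^3=O(a).
\]
The function $f(y)=e^{-hy}\IND_{\{y>0\}}$ is an average of indicators of intervals, namely of its level sets. Therefore, by the Berry-Esseen inequality and \eqref{eq:mills},
\[
\E_\QQ f(S-t)=\E f(\sigma g)+O(a)=e^{s^2/2}T(s)+O(a)=e^{s^2/2}T(s)\big(1+O(a(1+t))\big).
\]
On the other hand, $T(\theta(t))=\PP(S>t)=e^{\Psi(h)-ht}\,\E_\QQ f(S-t)$. If $c$ is small we may take logarithms, and \eqref{eq:tilt} yields
\begin{equation} \label{eq:ratio}
\log T(\theta(t))-\log T(s)=O\big(a(1+t)+a^2t^4\big).
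\end{equation}

\noindent\underline{\bf Step 3:} \emph{From tails to quantiles.}
By \eqref{eq:mills}, $-(\log T)'(y)\geq c'(1+y)$ for $y\geq0$. Integrating between $s$ and $\theta(t)$, the left-hand side of \eqref{eq:ratio} has absolute value at least $\frac{c'}{2}(1+s)|\theta(t)-s|$. As $s\geq t/3$, this shows that $\theta(t)-s=O(a+a^2t^3)$, and the claim follows from \eqref{eq:tilt}.
\end{proof}

\begin{Lemma} \label{lem:quantile}
There are constants $c$ and $C$ such that if $r\geq1$ and $\beta=a+r^2a^2\leq c$, then there is an odd, non-decreasing function $\phi\colon\R\to\R$ for which $\phi(g)$ is distributed as $S$ and
\[
|\phi(v)-v|\leq C\beta(1+|v|)\qquad\text{whenever }|v|\leq r .
\]
\end{Lemma}

\begin{proof}
The function $\theta$ is non-decreasing, right-continuous and tends to infinity. For $v\geq0$ set
\[
\phi(v)=\min\{t\geq0:\theta(t)\geq v\}
\qquad\text{and}\qquad
\phi(-v)=-\phi(v).
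\]
For $t\geq0$, $\phi(v)>t$ if and only if $v>\theta(t)$. Thus $\PP(\phi(g)>t)=\PP(S>t)$, and by symmetry $\phi(g)$ and $S$ have the same distribution.

If $0\leq t\leq2r$ then $a(1+t)\leq\beta+2\sqrt\beta$ and $a+a^2t^3\leq4\beta(1+t)$. By Lemma \ref{lem:tail}, when $c$ is small enough,
\[
|\theta(t)-t|\leq C_1\beta(1+t)\quad\text{on }[0,2r],\qquad\text{where } C_1\beta\leq\tfrac14 .
\]
In particular $\theta(2r)\geq r$. Let $0\leq v\leq r$ and $y=\phi(v)$, so that $y\leq2r$. We have $v\leq\theta(y)$, and $v>\theta(t)$ for every $0\leq t<y$. Letting $t\uparrow y$ (or using $v\geq0$ if $y=0$), we obtain
\[
|y-v|\leq C_1\beta(1+y).
\]
Since $C_1\beta\leq\frac14$, this inequality also gives $1+y\leq\frac43(1+v)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}

Apply Lemma \ref{lem:quantile} with $r^2=2(d^\ast+\log n)$, noting that $\beta\leq2\delta$. The vector $Y=(\phi(g_j))_{j=1}^n$ has the same distribution as $Dx$. Define $\Delta\in\R^n$ by
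\[
\Delta_j=\big(\phi(g_j)-g_j\big)\IND_{\{|g_j|\leq r\}} .
\]
By \eqref{eq:mills}, $Y-G=\Delta$ outside an event of probability at most $ne^{-r^2/2}=\exp(-d^\ast)$.

Let $\zeta=(\zeta_j)_{j=1}^n$ be the vector of signs of $G$, which is independent of $(|g_j|)_{j=1}^n$. Because $\phi$ is odd, $\Delta_j=\zeta_jb_j$, where $b_j$ depends only on $|g_j|$ and $|b_j|\leq C_1\delta(1+|g_j|)$. Observe that $\zeta_j(1+|g_j|)=\zeta_j+g_j$ and that $\zeta=\sqrt{\pi/2}\,\E(G\,|\,\zeta)$. Set $p=d^\ast$. The contraction principle, applied conditionally on $(|g_j|)_{j=1}^n$, followed by the triangle inequality and Jensen's inequality, gives
\[
\left(\E\|\Delta\|^p\right)^{1/p}
\leq C_1\delta\left(\E\|\zeta+G\|^p\right)^{1/p}
\leq3C_1\delta\left(\E\|G\|^p\right)^{1/p}
\leq C_2\delta\,\E\|G\| ;
\]
the last step is the moment bound that follows \eqref{eq:gauss}. By Markov's inequality, $\|\Delta\|\leq eC_2\delta\,\E\|G\|$ with probability at least $1-\exp(-d^\ast)$, and \eqref{eq:coupling} follows.
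\qed

\section{The rows of $\Gamma$ are short---proof of Theorem \ref{thm:main}}

Set $q=(d/m)^{1/\alpha}$ and $q_0=\sqrt\eps\,(d^\ast)^{-3/4}$. Since $1\leq d\leq\eps^2d^\ast$, $m\geq(d^\ast)^\alpha$ and $\alpha\geq4$,
\[
q\leq\frac{d^{1/4}}{d^\ast}\leq q_0
\qquad\text{and}\qquad
q_0\geq\frac1{d^\ast}.
\]
Also, $q_0\leq1/e$ because $d^\ast\geq8$. In particular, $\ell=\log(m/d)=\alpha\log(1/q)\geq1$.

\vspace{0.5em}
\noindent\underline{\bf Step 1:} \emph{Condition \eqref{eq:flat} holds on $\Omega_\kappa$.}
The function $y\log(1/y)$ increases on $(0,1/e]$, so $q\ell\leq\alpha q_0\log d^\ast$. The rows of $\Gamma$ are $\gamma_i=X_i/\sqrt m$. Hence, on $\Omega_\kappa$,
\[
\rho_{d,m}\leq\frac{B}{(d^\ast)^{3/2}}\cdot\eps
\qquad\text{and}\qquad
\max_{1\leq i\leq m}\|\gamma_i\|_2^2\leq\frac{(\kappa\alpha\log d^\ast)^2}{\sqrt{d^\ast}}\cdot\frac{\eps}{d^\ast}.
\]
Recall that $d^\ast\geq C_0\log n$. Thus $d^\ast+\log n\leq(1+1/C_0)d^\ast$, and $d^\ast$ is as large as we wish once $n\geq n_0(B,\alpha,\kappa,C_0)$. This proves \eqref{eq:flat}, and the first assertion of Theorem \ref{thm:main} follows from Theorem \ref{thm:fixed}.

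\vspace{0.5em}
\noindent\underline{\bf Step 2:} \emph{The probability of $\Omega_\kappa$.}
That $\rho_{d,m}$ controls the large coordinates of $\Gamma u$ is known from \cite{BMW}. For a single coordinate there is a direct argument, based on the standard lower tail bound for sums of nonnegative variables (see \cite{Mau}).

Fix $i$, condition on $X_i$, and choose $u_i\in S^{d-1}$ with $\inr{X_i,u_i}=\|X_i\|_2$. Since $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, (A1) implies that for $k\neq i$ and $\lambda>0$,
\[
\E\exp\left(\lambda\big(1-\inr{X_k,u_i}^2\big)\right)\leq\exp(\lambda^2L^4/2).
\]
Let $\tau=L^2\sqrt{2(d+\log m)/m}$. By Markov's inequality with $\lambda=\tau/L^4$,
\[
\PP\Big(\sum_{k\neq i}\inr{X_k,u_i}^2<m-1-m\tau\Big)\leq\exp\left(-\frac{m\tau^2}{2L^4}\right)=\frac{e^{-d}}{m}.
\]
Consequently, with probability at least $1-\eta-e^{-d}$, we have $\rho_{d,m}\leq Bq^2$ and, for every $i$,
\[
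1+Bq^2\geq\|\Gamma u_i\|_2^2\geq\frac{\|X_i\|_2^2}{m}+1-\frac1m-\tau .
\]
Finally, $d+\log m=d+\log d+\ell\leq3d\ell$ and $1/m\leq\sqrt{d/m}\leq q^2$. Hence $\tau+1/m\leq4L^2q^2\ell^2$, and on the event above
\[
\max_{1\leq i\leq m}\frac{\|X_i\|_2^2}{m}\leq(B+4L^2)\,q^2\ell^2 .
\]
When $\kappa^2\geq B+4L^2$, that event is therefore contained in $\Omega_\kappa$.
\qed

\end{document}
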